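\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Tanaka's equation on metric graphs:\\ a complete classification of stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the stochastic flows of kernels that solve Tanaka's equation, driven by one
Brownian motion $W$, on a locally finite oriented metric graph. Each vertex has a skewness
$\beta\in[-1,1]$. The laws of the solutions are in one-to-one correspondence with families
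$(m^+_\beta,m^-_\beta)_{\beta\neq0}$ of probability measures with prescribed means, where
$m^\pm_\beta$ is the joint law of the splitting proportions at all the vertices of skewness
$\beta$. Vertices with different skewness are always independent given $W$, vertices with the
same nonzero skewness can be coupled arbitrarily, and vertices with zero skewness carry no
randomness besides $W$. We deduce necessary and sufficient conditions for uniqueness, and for
existence and uniqueness of a flow of mappings.
\end{abstract}

\section{Introduction}

Let $(W_t)_{t\in\R}$ be a two-sided Brownian motion and $W_{s,t}=W_t-W_s$. Tanaka's equation
$dX_t=\sgn(X_t)dW_t$ determines $|X|$ but not the signs of the excursions of $X$. Le Jan and
Raimond \cite{LR06} described this freedom by finding all the stochastic flows of kernels $K$
on $\R$ such that
$$K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}(f'\sgn)(x)\,dW_u+\frac12\int_s^tK_{s,u}f''(x)\,du .$$
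Whenever an excursion begins, the mass at $0$ is split in proportions $U$ and $1-U$. The law of
$U$ can be any probability measure on $[0,1]$ with mean $1/2$, and it characterizes the law of
$K$. See \cite{H15} for another proof, and \cite{Wa} for the flow of mappings.

The equation makes sense on any oriented metric graph, where each vertex $v$ has a skewness
$\beta_v\in[-1,1]$ defined below. Hajri \cite{H11} classified the solutions on star graphs.
Hajri and Raimond \cite{HR13} treated a circle with two vertices, of skewness $1$ and $-1$, and
showed that the solutions correspond to pairs $(m^+,m^-)$ of laws on $[0,1]$ with mean $1/2$.
In \cite{HR14} they proved that, when the edge lengths are bounded below, a solution on a
general graph amounts to a family of solutions on star graphs, one for each vertex, with jointly
independent increments. This leaves the problem of finding all such families. They showed that
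the flows at two vertices $v,v'$ must be independent given $W$ if
\begin{equation}\label{old}
\beta_v\neq\beta_{v'}\quad\hbox{and}\quad|\beta_v-\beta_{v'}|\ge2\beta_v\beta_{v'},
\end{equation}
and they observed that independence can fail in general. To our knowledge, the possible joint
laws have not been determined outside \eqref{old}. Here we give the full classification, with no
condition on the skewness and no independence assumption.

Let $G$ be a connected metric graph with a nonempty, at most countable set $V$ of vertices, all
of finite degree. Loops, multiple edges and half-lines are allowed, and the edge lengths need
not be bounded below. Each edge is identified with an open interval of $\R$. This coordinate
orients the edge, and gives a meaning to the translate $x+w$ and to the derivatives $f'$ and
$f''$. Let $H_v$ be the set of half-edges attached to $v$, and $h(r)$ the point at distance $r$
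from $v$ along $h\in H_v$. We write $h\in H_v^+$ if the coordinate increases with $r$, and
$h\in H_v^-$ otherwise. Fix weights $\alpha_h\ge0$ with $\sum_{h\in H_v}\alpha_h=1$ for all $v$,
and set
$$\alpha_v^\pm=\sum_{h\in H_v^\pm}\alpha_h,\qquad\beta_v=\alpha_v^+-\alpha_v^-,\qquad
p_v^\pm=\Big(\frac{\alpha_h}{\alpha_v^\pm}\Big)_{h\in H_v^\pm}\quad(\hbox{if }\alpha_v^\pm>0).$$
Let $\mathcal D$ be the space of compactly supported continuous functions $f$ which are $C^2$ on
each edge, such that $f''$ extends continuously to $G$ and
$\sum_{h\in H_v}\alpha_h(f\circ h)'(0+)=0$ for all $v$. We put $f'=0$ on $V$. The martingale
problem for $f\mapsto\frac12f''$, $f\in\mathcal D$, has a unique solution up to explosion (see
\cite{FW}, and \cite[Section 4.6]{EK} for localization). This is the Brownian motion on $G$. We
assume throughout:
\begin{center}
(F)\quad it does not explode, and its semigroup $(P_t)$ is Feller on $C_0(G)$.
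\end{center}
This holds when the edge lengths are bounded below. It is not a restriction, since otherwise
there is no solution at all (Remark \ref{necessary}).

\begin{defin}\label{flow}
A family $K=(K_{s,t})_{s\le t}$ of random Markov kernels on $G$ is a stochastic flow of kernels
\cite{LR04} if:
\begin{itemize}
\item[(a)] there are complete $\sigma$-fields $\F_{s,t}$, increasing with $[s,t]$ and independent
for non-overlapping intervals, such that $(x,\omega)\mapsto K_{s,t}(x)$ is
$\mathcal B(G)\otimes\F_{s,t}$-measurable;
\item[(b)] $K_{s,s}(x)=\delta_x$ and, for all $s\le t\le u$ and $x$, a.s.\
$K_{s,u}(x)=K_{s,t}K_{t,u}(x)$;
\item[(c)] the law of $K$, in the sense of finite dimensional marginals, is invariant under time
shifts;
\item[(d)] for $f\in C_0(G)$, $K_{s,t}f(x)$ is continuous in probability in $(s,t,x)$ and tends
to $0$ in probability as $x\to\infty$.
\end{itemize}
It is a flow of mappings if each $K_{s,t}(x)$ is a.s.\ a Dirac mass. The pair $(K,W)$ solves
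Tanaka's equation $(T_G)$ if $W$ is a Brownian motion for a filtration to which $K$ is adapted
and if, for all $s\le t$, $x\in G$ and $f\in\mathcal D$, a.s.
\begin{equation}\label{TG}
K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}f'(x)\,dW_u+\frac12\int_s^tK_{s,u}f''(x)\,du .
\end{equation}
A solution is a Wiener solution if $K$ is $\sigma(W)$-measurable.
\end{defin}

For $\beta\in[-1,1]$, let $Y^\beta_{s,\cdot}(y)$ be the unique strong solution \cite{HS} of the
skew Brownian equation
\begin{equation}\label{skew}
Y_t=y+W_{s,t}+\beta L_t,\qquad t\ge s,
\end{equation}
where $L$ is the symmetric local time of $Y$ at $0$. For $\beta\ne0$, let $\Gamma^+_\beta$
(resp.\ $\Gamma^-_\beta$) be the countable set of starting times of the positive (resp.\
negative) excursions of the processes $Y^\beta_{q,\cdot}(0)$, $q\in\Q$. These are the times at
which mass can be split at a vertex of skewness $\beta$.

\begin{prop}\label{disjoint}
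If $\beta$ and $\beta'$ are distinct and nonzero, then a.s.\ the four sets
$\Gamma^+_\beta,\Gamma^-_\beta,\Gamma^+_{\beta'},\Gamma^-_{\beta'}$ are pairwise disjoint.
\end{prop}

Set $V_\beta=\{v:\beta_v=\beta\}$. Let $I$ be the set of pairs $(\beta,\pm)$ such that
$\beta\ne0$, $V_\beta\neq\emptyset$ and $1\pm\beta>0$. For $(\beta,\pm)\in I$, let
$$\Delta^\pm_\beta=\prod_{v\in V_\beta}\mathcal P(H_v^\pm),$$
where $\mathcal P(H)$ is the simplex of probability measures on $H$. We denote by $\mathcal M$
the set of families $m=(m^\pm_\beta)_{(\beta,\pm)\in I}$ of probability measures on the spaces
$\Delta^\pm_\beta$ such that
\begin{equation}\label{mean}
\int a^v\,m^\pm_\beta(da)=p_v^\pm\qquad\hbox{for all }v\in V_\beta .
\end{equation}
Let $\Gamma$ be the union of the sets $\Gamma^\pm_\beta$, $(\beta,\pm)\in I$. An
\emph{$m$-marking} of $W$ is a family $U=(U_g)_{g\in\Gamma}$ whose members are independent given
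$W$, and such that $U_g=(U_g^v)_{v\in V_\beta}$ has conditional law $m^\pm_\beta$ when
$g\in\Gamma^\pm_\beta$.

Finally, let $2r_v$ be the minimum of $1$ and of the lengths of the edges at $v$. The sets
$N_v=\{h(r):h\in H_v,\ 0\le r<r_v\}$ are disjoint. Put $\pi(h(r))=\pm r$ for $h\in H^\pm_v$. For
$x\in N_v$, set
$$Y_{s,t}(x)=Y^{\beta_v}_{s,t}(\pi(x)),\qquad
A_{s,t}(x)=\Big\{\sup_{s\le u\le t}|Y_{s,u}(x)|<r_v\Big\},$$
and let $g_{s,t}(x)$ be the last zero of $Y_{s,\cdot}(x)$ in $[s,t]$, or $-\infty$ if there is
none. Our main result is the following.

\begin{thm}\label{main}
\begin{itemize}
\item[(1)] Let $m\in\mathcal M$ and let $U$ be an $m$-marking of $W$. There is a flow $K=K^m$,
which is a measurable function of $(W,U)$, such that $(K,W)$ solves $(T_G)$ and the following
holds for all $s<t$. If $x\notin V$, then a.s.\ on the event that $x+W_{s,\cdot}$ stays in the
edge of $x$ up to time $t$,
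\begin{equation}\label{edge}
K_{s,t}(x)=\delta_{x+W_{s,t}}.
\end{equation}
If $x\in N_v$, then a.s.\ on $A_{s,t}(x)\cap\{g_{s,t}(x)\ge s,\ \pm Y_{s,t}(x)>0\}$,
\begin{equation}\label{vertex}
K_{s,t}(x)=\sum_{h\in H_v^\pm}U^v_{g_{s,t}(x)}(h)\,\delta_{h(|Y_{s,t}(x)|)},
\end{equation}
where $U^v_g$ is to be read as $p_v^\pm$ if $\beta_v=0$.
\item[(2)] If $(K,W)$ solves $(T_G)$, there are $m\in\mathcal M$ and a $\sigma(K)$-measurable
$m$-marking of $W$ for which $K$ is a modification of $K^m$. The map sending $m$ to the law of
$K^m$ is a bijection from $\mathcal M$ onto the set of laws of solutions.
\end{itemize}
\end{thm}

Say that $v$ \emph{branches on the side $\pm$} if at least two elements of $H_v^\pm$ have
positive weight, and that it \emph{branches} if it does so on some side.

\begin{corl}\label{unique}
\begin{itemize}
\item[(1)] There is exactly one Wiener solution. It is the only solution if and only if no
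vertex with $\beta_v\neq0$ branches.
\item[(2)] A flow of mappings solving $(T_G)$ exists if and only if no vertex with $\beta_v=0$
branches. The laws of these flows then correspond to the choices, for each $(\beta,\pm)\in I$,
of a coupling of the laws $(p_v^\pm)_{v\in V_\beta}$. There is only one such law if and only if
no two vertices with the same skewness branch on the same side.
\end{itemize}
\end{corl}

The next corollary gives the exact form of condition \eqref{old}. Let $\mathcal K^v$ be the
$\sigma$-field generated by $W$ and by the measures $1_{A_{s,t}(v)}K_{s,t}(v)$, $s<t$. It records
what the flow does at $v$.

\begin{corl}\label{indep}
Let $v\ne v'$. If $\beta_v=\beta_{v'}\ne0$ and $v,v'$ branch on the same side, there is a
solution for which $\mathcal K^v$ and $\mathcal K^{v'}$ are not independent given $W$. In all
other cases they are independent given $W$ for every solution.
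\end{corl}

As an example, let $G$ be a circle whose orientation changes at $2k$ points, with all weights
equal to $1/2$. Then $k$ vertices have skewness $1$ and $k$ have skewness $-1$. The solutions are
classified by pairs $(m^+,m^-)$ of laws on $[0,1]^k$ whose coordinates have mean $1/2$. The case
$k=1$ is the main theorem of \cite{HR13}. The flows of mappings correspond to pairs of laws on
$\{0,1\}^k$ with uniform marginals, which form a polytope of dimension $2(2^k-k-1)$.

The idea of attaching independent marks to excursions comes from \cite{Wa,LR06}. Its use with
the skew Brownian flow of Burdzy and Kaspi \cite{BK} is due to \cite{H11}, and the gluing of local
kernels to \cite{HR13,HR14}. Two facts allow us to go further. The first is Proposition
\ref{disjoint}: skew Brownian motions with different parameters may well meet \cite{GM}, but they
never begin an excursion together. The second is a zero-one law (Lemma \ref{zeroone}) which
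applies at once to all the vertices of a given skewness. Both have analogues in the work of
Vidmar and Warren \cite{VW} on random countable sets over the Wiener noise. We do not consider
equations driven by a different Brownian motion on each edge, so the classification problem
raised in \cite{HR16} is not addressed here.

Section \ref{construction} contains the proofs of Proposition \ref{disjoint} and of Theorem
\ref{main} (1). Theorem \ref{main} (2) is proved in Section \ref{solutions}, and the corollaries
in Section \ref{corollaries}.

\section{Construction of the flows $K^m$}\label{construction}

\subsection{Skew Brownian motions driven by $W$.}

Write $\theta_sW=(W_{s,s+r})_{r\ge0}$ and $\osc_{s,t}=\sup_{s\le u\le u'\le t}|W_{u,u'}|$.
Stopping times refer to the filtration generated by the increments of $W$.

We recall some properties of a solution $Y$ of \eqref{skew}. The process $|Y|$ is a reflected
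Brownian motion, with $d|Y|=\sgn(Y)dW+dL$. Given $|Y|$, the signs of the excursions are
independent, and equal to $+$ with probability $(1+\beta)/2$. The starting time of an excursion is
a limit of zeros from the left. During an excursion $Y$ has the same increments as $W$, so that
$\sup_{[s,t]}|Y|\le|Y_s|+\osc_{s,t}$.

By pathwise uniqueness, two solutions with the same $\beta$ coincide after they meet. If
$\beta\neq0$, they do meet a.s.\ \cite{BBKM}. The first common zero $C(y)$ of
$Y^\beta_{0,\cdot}(0)$ and $Y^\beta_{0,\cdot}(y)$ is then finite. By scaling it has the law of
$y^2C(\sgn y)$, whence
\begin{equation}\label{coal}
C(y)\to0\quad\hbox{in probability as }y\to0\qquad(\beta\ne0).
\end{equation}
Let $g^\beta_{s,t}$ be the last zero of $Y^\beta_{s,\cdot}(0)$ in $[s,t]$. For $s<t$ it lies
a.s.\ in $]s,t[$. The next lemma is a variant of one in \cite[Section 3.1]{H11}.

\begin{lemma}\label{local}
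Let $\beta\ne0$, $y\in\R$, let $T$ be a finite stopping time and $Y=Y^\beta_{T,\cdot}(y)$. A.s.,
for every starting time $g$ of an excursion of $Y$, there are rationals $q<g$ arbitrarily close
to $g$ such that $Y^\beta_{q,\cdot}(0)=Y$ on $[g,\infty[$. In particular, $g$ belongs to
$\Gamma^+_\beta$ or $\Gamma^-_\beta$ according to the sign of the excursion, and
$g=g^\beta_{q,q'}$ for arbitrarily short rational intervals $[q,q']$.
\end{lemma}

\begin{proof}
For $r\in\Q$, let $S$ be the first zero of $Y$ after $r\vee T$, and
$S_n=2^{-n}\lceil2^nS\rceil$. Then $Y_{S_n}\to0$. By \eqref{coal} and the strong Markov property,
the first common zero of $Y$ and $Y^\beta_{S_n,\cdot}(0)$ tends to $S$ in probability, hence
a.s.\ along a subsequence. This holds for all $r$ simultaneously. Since $g$ is a limit of zeros
from the left, we can choose $r$ so that $S<g$ and $S$ is as close to $g$ as we wish. Then
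$q=S_n$ works for $n$ large in the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disjoint}]
Just after a point $g$ of $\Gamma^+_\beta$ we have $W>W_g$, and just after a point of
$\Gamma^-_\beta$ we have $W<W_g$. So these two sets are disjoint. Now let
$Y=Y^\beta_{q,\cdot}(0)$ and $Y'=Y^{\beta'}_{q',\cdot}(0)$, with local times $L$ and $L'$, and let
$r=q\vee q'$. It suffices to show that a.s.\ no excursion of $Y$ starts at a time $g\ge r$ at
which $Y'_g=0$.

\textbf{First step.} We show that $1_{\{Y'=0\}}dL=0$ on $[r,\infty[$. (For identities of this
kind between local times, see \cite{OR}.) The process $D=Y-Y'$ is continuous with finite
variation, and $dD=\beta dL-\beta'dL'$. Let $Q$ be a continuous semimartingale with $|Q|\le|D|$.
Take $\psi\in C^1(\R)$ supported in $[-1,1]$ and equal to $1$ near $0$. Integration by parts
gives
$$\int_r^t\psi(nD)\,dQ=\big[\psi(nD)Q\big]_r^t-\int_r^tnQ\,\psi'(nD)\,dD .$$
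We have $|\psi(nD)Q|\le\|\psi\|_\infty/n$ and
$|nQ\psi'(nD)|\le\|\psi'\|_\infty1_{\{0<|D|\le1/n\}}$. Letting $n\to\infty$, we get
$\int_r^t1_{\{D=0\}}dQ=0$. Apply this to $Q=D$ and to $Q=|Y|-|Y'|$. Since $\sgn Y=\sgn Y'$ on
$\{D=0\}$, we obtain
$$1_{\{D=0\}}(\beta dL-\beta'dL')=0\qquad\hbox{and}\qquad1_{\{D=0\}}(dL-dL')=0 .$$
As $\beta\ne\beta'$, it follows that $1_{\{D=0\}}dL=0$. This is the claim, because $dL$ is carried
by $\{Y=0\}$.

\textbf{Second step.} The process $k_u=1_{\{u\ge r,\,Y'_u=0\}}$ is predictable. With
$\gamma_t=g^\beta_{q,t}$, the balayage formula \cite[Theorem VI.4.2]{RY} reads
$$k_{\gamma_t}|Y_t|=\int_q^tk_{\gamma_u}\sgn(Y_u)\,dW_u+\int_q^tk_u\,dL_u .$$
The last integral vanishes by the first step, so $E[k_{\gamma_t}|Y_t|]=0$. Thus a.s.\
$k_{\gamma_t}=0$ for all rational $t>q$, and every excursion interval contains such a $t$.
\end{proof}

\subsection{Marks and particles.}\label{particle}

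Fix $m\in\mathcal M$. The set $\Gamma$ is enumerated, with repetitions, by the times
$g^\beta_{q,q'}$ with $q<q'$ rational. Formally, a marking is the countable family of random
variables $U_{g^\beta_{q,q'}}$. To construct one, order the triples $(\beta,q,q')$, and attach to
each of them samples of $m^+_\beta$ and $m^-_\beta$ (when defined), all independent and
independent of $W$. Give to $g\in\Gamma^\pm_\beta$ the sample of $m^\pm_\beta$ attached to the
first triple that represents $g$. This is unambiguous by Proposition \ref{disjoint}.

Let $U$ be an $m$-marking. Let $\mathcal H_{s,t}$ be the completed $\sigma$-field generated by the
increments of $W$ in $[s,t]$ and by the marks $U_{g^\beta_{q,q'}}$ with $s\le q<q'\le t$. The
conditional law of these marks given $W$ depends only on the signs of the $Y^\beta_{q,q'}(0)$ and
on the coincidences among the $g^\beta_{q,q'}$. So it depends only on the increments of $W$ in
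$[s,t]$. Marks in non-overlapping intervals are independent given $W$. Hence the
$\mathcal H_{s,t}$ are independent for non-overlapping intervals. By Lemma \ref{local}, shifting
$W$ by a fixed real time a.s.\ shifts the sets $\Gamma^\pm_\beta$, so the law of $(W,U)$ is shift
invariant.

Fix $(s,x)$. We define a particle $X=X^{s,x}$ by stages. Set $X_t=x+W_{s,t}$ until the first time
$\tau_0\ge s$ at which $X$ is at a vertex $v_0$. Suppose that $X$ is at $v_k$ at time $\tau_k$, and
let $Y=Y^{\beta_{v_k}}_{\tau_k,\cdot}(0)$. For each excursion of $Y$, with starting time $g$ and
sign $\pm$, draw a half-edge $h\in H^\pm_{v_k}$ with law $U^{v_k}_g$ (with law $p^\pm_{v_k}$ if
$\beta_{v_k}=0$). The draws are independent given $(W,U)$ and the previous stages. Set
$X_t=h(|Y_t|)$ during this excursion, and $X_t=v_k$ when $Y_t=0$. The stage ends at the first time
$\tau_{k+1}$ at which $X$ reaches the far end $v_{k+1}$ of the edge on which it is moving.

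If $\tau_{k+1}$ is finite, it is a time at which one of the successive excursions of $Y$ first
reaches a height equal to the length of an edge. By induction, the $\tau_k$ take their values in a
fixed countable family of stopping times. Lemma \ref{local} therefore shows that the marks used
above are well defined, and that the conditional law of $(X_u)_{s\le u\le t}$ given $(W,U)$ is
$\mathcal H_{s,t}$-measurable. Consequently $\mathcal H_{t,t'}$ is independent of
$\mathcal G_t=\mathcal H_{s,t}\vee\sigma(X_u,\ s\le u\le t)$, and $W$ is a
$(\mathcal G_t)$-Brownian motion.

Each mark is used at most once. By \eqref{mean}, given $W$ alone, the draws of each stage are
therefore independent with laws $p^\pm_{v_k}$. Thus the law of $(X,W)$ does not depend on $m$,
and each stage is a stopped Walsh Brownian motion \cite{BPY} with weights
$(\alpha_h)_{h\in H_{v_k}}$. For such a process, with radial martingale part $B$, the formula of
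Freidlin and Sheu \cite{FS} (see also \cite[Section 2]{H11}) states that
$df(X)=\partial_rf(X)dB+\frac12f''(X)dt$ for $f\in\mathcal D$. Here $dB=\sgn(Y)dW$ and
$\partial_rf(X)=\sgn(Y)f'(X)$. Hence
\begin{equation}\label{onepoint}
f(X_t)=f(x)+\int_s^tf'(X_u)\,dW_u+\frac12\int_s^tf''(X_u)\,du .
\end{equation}
A complete stage at $v$ requires $W$ to oscillate by at least $2r_v$, so the $\tau_k$ can
accumulate only if $X$ leaves every compact set. Thus $X$ is the Brownian motion on $G$, and by
(F) it is defined for all $t\ge s$. It spends zero time in $V$. We set
$$K^m_{s,t}(x)=\PP\big(X^{s,x}_t\in\cdot\mid W,U\big).$$
The particle can be realized as a measurable function of $x$, $(W,U)$ and a sequence of
independent uniform variables. So we may choose a
$\mathcal B(G)\otimes\mathcal H_{s,t}$-measurable version of $K^m_{s,t}$. Properties (a) and (c)
of Definition \ref{flow} and formulas \eqref{edge} and \eqref{vertex} follow from the
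construction.

\subsection{The flow property and the equation.}

\begin{prop}\label{flowprop}
$K^m$ satisfies the flow property (b) and equation \eqref{TG}.
\end{prop}

\begin{proof}
Let $s\le t\le u$ and $X=X^{s,x}$. After time $t$, the particle follows $W$ along its edge until
it reaches a vertex. If this ends a stage, a new stage starts. Otherwise the particle is back at
the vertex of the current stage, at a zero $T$ of $Y$, and by pathwise uniqueness $Y$ continues
as $Y^\beta_{T,\cdot}(0)$. In both cases all the later draws are new. So, given $(W,U)$ and
$(X_r)_{r\le t}$, the future of $X$ is that of a particle started at $(t,X_t)$. Since $X_t$ is
independent of $\mathcal H_{t,u}$, the null sets attached to fixed starting points play no role,
and the conditional law of $X_u$ is $K^m_{t,u}(X_t)$. Conditioning on $(W,U)$ gives (b).

If $Z$ is bounded and $(\mathcal G_t)$-progressive, then $E[Z_u|W,U]$ is
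$\mathcal H_{s,u}$-measurable and
$$E\Big[\int_s^tZ_u\,dW_u\,\Big|\,W,U\Big]=\int_s^tE[Z_u|W,U]\,dW_u .$$
This is clear for step processes, and extends by the It\^o isometry. Conditioning
\eqref{onepoint} on $(W,U)$ now gives \eqref{TG}.
\end{proof}

The same proof gives \eqref{TG} for bounded test functions with bounded derivatives whose second
derivative is allowed to jump at the vertices, as in \cite{H11,HR14}.

\subsection{Continuity in $L^2$.}

We first show that a flow can be recovered from \eqref{edge} and \eqref{vertex}. Let
$\chi:G\to[0,1]$ be continuous with compact support. Only finitely many edges have a closure
meeting this support. Choose $\ell>0$ such that $2\ell\le r_v$ for every end $v$ of these edges,
and define the sub-Markov kernels
$$\kappa_{s,t}(x)=\chi(x)1_{\{\osc_{s,t}<\ell\}}K_{s,t}(x).$$
Suppose that $\chi(x)>0$ and $\osc_{s,t}<\ell$. Either $x+W_{s,\cdot}$ stays in an edge, or
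$x\in N_v$ with $|\pi(x)|<\ell$, in which case $A_{s,t}(x)$ holds. So \eqref{edge} and
\eqref{vertex}, when they hold, determine $\kappa_{s,t}(x)$ a.s. For $t_j=s+j(t-s)/n$, let
$$\kappa^n_{s,t}=\kappa_{t_0,t_1}\cdots\kappa_{t_{n-1},t_n}.$$

\begin{lemma}\label{approx}
Suppose that $K$ satisfies (a) and (b), that $W_{s,t}$ is $\F_{s,t}$-measurable and that
$E[K_{s,t}]=P_{t-s}$. Let $f$ be measurable with $|f|\le1$. Then
$$E\big|K_{s,t}f(x)-\kappa^n_{s,t}f(x)\big|\le
\PP_x\big(\exists r\le t-s:\chi(X_r)<1\big)+n\PP\big(\osc_{0,(t-s)/n}\ge\ell\big),$$
where $X$ is the Brownian motion on $G$. The right-hand side can be made arbitrarily small,
uniformly for $x$ in a compact set, by choosing first $\chi$ and then $n$.
\end{lemma}

\begin{proof}
By the flow property and independence, $\kappa^n_{s,t}(x)\le K_{s,t}(x)$ a.s. The left-hand side
is therefore at most $1-E[\kappa^n_{s,t}1(x)]$. Without the indicators of
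$\{\osc_{t_{j-1},t_j}<\ell\}$, the expected mass would be $E_x[\prod_{j<n}\chi(X_{t_j-s})]$. This
gives the bound. By (F), the laws $\PP_x$ with $x$ in a compact set are tight on path space
\cite[Theorem 4.2.5]{EK}, which controls the first term. The second term tends to $0$ as
$n\to\infty$ by the Gaussian tail bound.
\end{proof}

\begin{prop}\label{continuity}
$K^m$ satisfies property (d) of Definition \ref{flow}.
\end{prop}

\begin{proof}
Write $K=K^m$. Call a random sub-Markov kernel $\kappa$ continuous if $x\mapsto\kappa f(x)$ is
continuous in $L^2$ for every bounded continuous $f$. This is equivalent to the weak continuity
of $(x,y)\mapsto E[\kappa(x)\otimes\kappa(y)]$. So a product of independent continuous kernels is
continuous.

Let us check that $\kappa_{s,t}$ is continuous at $x$, for $s<t$. We may assume that $x$ is in the
support of $\chi$ and work on $\{\osc_{s,t}<\ell\}$. If $x+W_{s,\cdot}$ stays in an edge, so does
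$y+W_{s,\cdot}$ for $y$ close to $x$, and \eqref{edge} applies. Otherwise $x\in N_v$ with
$|\pi(x)|<\ell$, and a.s.\ $Y_{s,\cdot}(x)$ vanishes before $t$. If $\beta_v=0$, then
$Y_{s,\cdot}(y)=\pi(y)+W_{s,\cdot}$ also vanishes before $t$ for $y$ close to $x$, and
\eqref{vertex} is continuous in $y$. If $\beta_v\ne0$, apply \eqref{coal} at the first time one of
$Y_{s,\cdot}(x)$, $Y_{s,\cdot}(y)$ vanishes. With probability tending to $1$ as $y\to x$, the two
processes then have a common zero before $t$, and \eqref{vertex} gives $K_{s,t}(y)=K_{s,t}(x)$.
Thus $\kappa_{s,t}$ is continuous. So is $\kappa^n_{s,t}$, and so is $K_{s,t}$ by Lemma
\ref{approx}.

Let $f\in C_0(G)$. The flow property gives
$$E\big|K_{s,t+r}f(x)-K_{s,t}f(x)\big|^2\le\|P_rf^2-2fP_rf+f^2\|_\infty,$$
which tends to $0$ with $r$. Hence $\omega(r,y,z)=E|K_{0,r}f(y)-K_{0,r}f(z)|$ is jointly
continuous, and it vanishes for $y=z$. Moreover, for $s\le s'\le t$,
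$$E\big|K_{s,t}f(x)-K_{s',t}f(x')\big|\le\int P_{s'-s}(x,dy)\,\omega(t-s',y,x').$$
These two bounds give the continuity in $(s,t,x)$. Finally,
$E|K_{s,t}f(x)|\le P_{t-s}|f|(x)\to0$ as $x\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{main} (1). We denote by $K^W$ the flow obtained with the
constant marks $U^v_g=p_v^\pm$. It is a Wiener solution, and
$K^W_{s,t}(x)=\PP(X^{s,x}_t\in\cdot\,|W)$.

\section{Classification of the solutions of $(T_G)$}\label{solutions}

In this section $(K,W)$ is an arbitrary solution of $(T_G)$.

\subsection{Filtering with respect to $W$.}

\begin{lemma}\label{wiener}
\begin{itemize}
\item[(i)] $W_{s,t}$ is a function of $(K_{u,u'})_{s\le u\le u'\le t}$. In particular it is
$\F_{s,t}$-measurable, and the law of $(K,W)$ is shift invariant and determined by that of $K$.
\item[(ii)] For all $s\le t$ and $x\in G$, a.s.\ $E[K_{s,t}(x)|W]=K^W_{s,t}(x)$.
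\end{itemize}
\end{lemma}

\begin{proof}
By Definition \ref{flow}, $Q_t=E[K_{0,t}]$ is a conservative Feller semigroup.

\textbf{(i)} Take $x\notin V$ and $f\in\mathcal D$ with $f(x)=0$ and $f'=1$ near $x$. Let
$t_j=s+j(t-s)/n$ and apply \eqref{TG} on each $[t_{j-1},t_j]$. The stochastic integrals are
orthogonal, so
$$E\Big|\sum_{j=1}^nK_{t_{j-1},t_j}f(x)-W_{s,t}\Big|\le
\Big((t-s)\sup_rQ_r(f'-1)^2(x)\Big)^{1/2}+(t-s)\sup_rQ_r|f''|(x),$$
with suprema over $r\le(t-s)/n$. The right-hand side tends to $0$, since $f'-1$ and $f''$ are
bounded and vanish near $x$.

\textbf{(ii)} We may take $s=0$. On an extension of the probability space, let $X$ start from $x$
and be, conditionally on all the $\F_{u,u'}$, a Markov process with transition kernels $K_{u,u'}$
(see \cite[Section 2.6]{LR04}). Put $\mathcal G_t=\F_{0,t}\vee\sigma(X_u,\ u\le t)$. Then
$\F_{t,t'}$ is independent of $\mathcal G_t$. So, for this filtration, $W$ is a Brownian motion
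and $X$ is a Markov process with semigroup $Q$, which we take c\`adl\`ag. Taking expectations in
\eqref{TG}, we see that
$$M^f_t=f(X_t)-f(x)-\frac12\int_0^tf''(X_u)\,du$$
is a martingale for $f\in\mathcal D$. Hence $X$ is the Brownian motion on $G$ and $Q=P$. In view
of \eqref{onepoint}, $M^f$ is continuous and $\langle M^f\rangle_t=\int_0^tf'(X_u)^2du$.

Multiplying \eqref{TG} by the increment of $W$ and taking expectations, we get
$$E\big[(M^f_{t'}-M^f_t)W_{t,t'}\,\big|\,\mathcal G_t\big]=\int_0^{t'-t}P_uf'(X_t)\,du .$$
Thus $\langle M^f,W\rangle_t=\int_0^tf'(X_u)du$. It follows that $M^f-\int f'(X)dW$ has zero
bracket, so it vanishes. Choose a countable Borel partition $(B_k)$ of $G\setminus V$ and
functions $f_k\in\mathcal D$ with $f_k'=1$ on $B_k$. Since $X$ spends zero time in $V$,
$$W_{0,t}=\sum_k\int_0^t1_{B_k}(X_u)\,dM^{f_k}_u .$$
This expresses $W$ as a function of $X$, and the same formula holds for the particle $X^{0,x}$ of
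Section \ref{particle}. So $(X,W)$ and $(X^{0,x},W)$ have the same law, which proves (ii).
\end{proof}

\begin{remark}\label{necessary}
Assumption (F) was not used to identify $X$ with the Brownian motion on $G$. As $Q$ is
conservative and Feller, (F) holds as soon as $(T_G)$ has a solution.
\end{remark}

By (ii), $K_{s,t}(x)$ is a.s.\ carried by any $W$-measurable finite set that carries
$K^W_{s,t}(x)$. Hence \eqref{edge} holds for $K$. Moreover, for $x\in N_v$ and $s<t$, a.s.\ on
$A_{s,t}(x)\cap\{\pm Y_{s,t}(x)>0\}$,
\begin{equation}\label{mu}
K_{s,t}(x)=\sum_{h\in H_v^\pm}\mu_{s,t}(x,h)\,\delta_{h(|Y_{s,t}(x)|)}
\end{equation}
for some $\F_{s,t}$-measurable $\mu_{s,t}(x)\in\mathcal P(H_v^\pm)$.

By (i), $\sigma(W)$ is generated by independent pieces contained in the $\F_{s,t}$. So
\begin{equation}\label{ci}
\begin{array}{l}
\hbox{the $\F_{s,t}$ of non-overlapping intervals are independent given $W$, and if $Z$ is}\\
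\hbox{$\F_{s,t}$-measurable, $E[Z|W]$ depends only on the increments of $W$ in $[s,t]$.}
\end{array}
\end{equation}
We will also use the following consequence of independence and Fubini's theorem. A property of
$K_{u,t}(z)$ which holds a.s.\ for each fixed $z$ holds a.s.\ for all the atoms $z$ of
$K_{s,u}(x)$.

\subsection{Vertices with zero skewness.}

For star graphs, the following is due to \cite{H11}.

\begin{lemma}\label{zero}
If $\beta_v=0$ and $x\in N_v$, then $K_{s,t}(x)=K^W_{s,t}(x)$ a.s.\ on $A_{s,t}(x)$.
\end{lemma}

\begin{proof}
Fix $f\in C_0(G)$ and put $\xi(x)=K_{s,t}f(x)-K^W_{s,t}f(x)$. Let $y\in N_v$ with
$\pi(y)\ne\pi(x)$, and $A=A_{s,t}(x)\cap A_{s,t}(y)$. We claim that
$$E[\xi(x)\xi(y)|W]=0\quad\hbox{on }A.$$
If $g_{s,t}(x)$ or $g_{s,t}(y)$ is $-\infty$, this follows from \eqref{edge}. Otherwise these two
times are distinct, since $\pi(x)+W_{s,\cdot}$ and $\pi(y)+W_{s,\cdot}$ have no common zero. By
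symmetry it suffices to work on the $W$-measurable event
$$A^q=A\cap\{s\le g_{s,t}(x)<q<g_{s,t}(y)\},\qquad q\in\Q\,\cap\,]s,t[.$$
On $A^q$, by \eqref{edge}, $K_{s,t}(x)$ is the translate of $K_{s,q}(x)$ by $W_{q,t}$. So
$\xi(x)1_{A^q}$ is measurable for $\F_{s,q}\vee\sigma(W)$. On the other hand, by \eqref{ci} and
Lemma \ref{wiener},
$$E[K_{s,t}f(y)\mid\F_{s,q}\vee\sigma(W)]=K_{s,q}K^W_{q,t}f(y).$$
On $A^q$, every atom $z$ of $K_{s,q}(y)$ satisfies $\pi(z)=Y_{s,q}(y)$, and $Y_{q,\cdot}(z)$
vanishes before $t$. By \eqref{vertex}, $K^W_{q,t}(z)=K^W_{s,t}(y)$. Hence $\xi(y)$ has conditional
mean zero on $A^q$, and the claim follows.

Now let $y\to x$. Then $\xi(y)\to\xi(x)$ in $L^2$ by (d), and $1_A\to1_{A_{s,t}(x)}$. We conclude
that $E[\xi(x)^21_{A_{s,t}(x)}]=0$.
\end{proof}

\subsection{The marks of a solution.}

\begin{lemma}\label{merge}
Let $x\in N_v$ and $s\le s'<t'\le t$. Then $\mu_{s,t}(x)=\mu_{s',t'}(v)$ a.s.\ on
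$$A_{s,t}(x)\cap A_{s',t'}(v)\cap\{g_{s,t}(x)=g_{s',t'}(v)\}.$$
\end{lemma}

\begin{proof}
\textbf{First step.} Let $z\in N_v$ and let $T$ be the first common zero of $Y_{s',\cdot}(z)$ and
$Y_{s',\cdot}(v)$. We show that
\begin{equation}\label{merged}
K_{s',t'}(z)=K_{s',t'}(v)\quad\hbox{a.s.\ on }A_{s',t'}(z)\cap A_{s',t'}(v)\cap\{T<t'\}.
\end{equation}
For $f\in C_0(G)$, let $\eta(r)$ be the supremum of $E|K_{0,u}f(y)-K_{0,u}f(y')|$ over
$u\le t'-s'$ and $y,y'\in N_v$ within distance $r$ of $v$. By (d), $\eta(r)\to0$ as $r\to0$. Set
$T_n=2^{-n}\lceil2^nT\rceil$ and
$$B_n=\{T_n<t'\}\cap A_{s',T_n}(z)\cap A_{s',T_n}(v).$$
On $B_n$, both $K_{s',T_n}(z)$ and $K_{s',T_n}(v)$ are carried by points at distance
$|Y_{s',T_n}(v)|$ from $v$. Using the flow property and independence at each possible value of
$T_n$, we get
$$E\big[|K_{s',t'}f(z)-K_{s',t'}f(v)|1_{B_n}\big]\le E\big[\eta(|Y_{s',T_n}(v)|)1_{B_n}\big].$$
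The right-hand side tends to $0$. On the event in \eqref{merged}, $B_n$ holds for large $n$, so
Fatou's lemma gives \eqref{merged}.

\textbf{Second step.} We work on the event of the lemma, where $g=g_{s,t}(x)$ lies in $]s',t'[$.
Since $Y_{s,\cdot}(x)$ has no zero in $[t',t]$, the flow property and \eqref{edge} give
$\mu_{s,t}(x)=\mu_{s,t'}(x)$. Each atom $z$ of $K_{s,s'}(x)$ satisfies
$Y_{s',\cdot}(z)=Y_{s,\cdot}(x)$, and this process shares the zero $g$ with $Y_{s',\cdot}(v)$. By
\eqref{merged} and the flow property, $K_{s,t'}(x)=K_{s',t'}(v)$. Hence
$\mu_{s,t'}(x)=\mu_{s',t'}(v)$.
\end{proof}

Let $(\beta,\pm)\in I$, $g\in\Gamma^\pm_\beta$ and $v\in V_\beta$. Call a rational interval
$[q,q']$ admissible if $g^\beta_{q,q'}=g$ and $A_{q,q'}(v)$ holds. By Lemma \ref{local} and the
bound $|Y_{q,\cdot}(v)|\le\osc_{q,q'}$ on $[q,q']$, there are arbitrarily short admissible
intervals. Any two of them therefore contain a third one. By Lemma \ref{merge},
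$$U^v_g:=\mu_{q,q'}(v)$$
a.s.\ does not depend on the admissible interval. This defines
$U_g=(U_g^v)_{v\in V_\beta}\in\Delta^\pm_\beta$. The intervals can be taken as short as we wish,
so $U_{g^\beta_{s,t}}$ is $\F_{s,t}$-measurable for rational $s<t$, even if $V_\beta$ is infinite.
The construction commutes with rational shifts.

Let $x\in N_v$ with $\beta_v\neq0$, and let $s<t$ be real. If $g_{s,t}(x)\ge s$, then a.s.\
$]s,t[$ contains an admissible interval for $g_{s,t}(x)$, by Lemma \ref{local}. So \eqref{mu} and
Lemma \ref{merge} show that $K$ satisfies \eqref{vertex} with the marks $U$. For $\beta_v=0$,
\eqref{vertex} is Lemma \ref{zero}.

\subsection{The law of the marks.}

The following zero-one law concerns $W$ alone. It replaces the study of the $\sigma$-fields at a
last zero made in \cite{LR06,HR13}.

\begin{lemma}\label{zeroone}
Let $(\beta,\pm)\in I$. For rational $r>0$, let $\Phi_r$ be a measurable function of a path on
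$[0,r]$, with values in $[0,1]$. Put $Z_{s,t}=\Phi_{t-s}(\theta_sW)$ for rational $s<t$. Assume
that $Z_{s,t}=Z_{s',t'}$ a.s.\ on $\{g^\beta_{s,t}=g^\beta_{s',t'}\in\Gamma^\pm_\beta\}$. Then there
is a constant $c$ such that $Z_{s,t}=c$ a.s.\ on $\{g^\beta_{s,t}\in\Gamma^\pm_\beta\}$, for all
$s<t$.
\end{lemma}

\begin{proof}
By symmetry we treat the sign $+$, so that $\beta>-1$. By assumption, a value of $Z$ is attached
to each $g\in\Gamma^+_\beta$, hence to each positive excursion. Let $Y=Y^\beta_{0,\cdot}(0)$. For
$\delta>0$, let $F_\delta(\theta_0W)$ be the value attached to the first excursion of $Y$ that
reaches $\delta$. It equals $Z_{0,t}$ for every rational $t$ in this excursion. It is therefore a
function of $W$ stopped when $Y$ hits $\delta$.

\textbf{First step.} Let $R$ be a finite stopping time with $Y_R=0$. We claim that the value
attached to the first excursion after $R$ that reaches $\delta$ is $F_\delta(\theta_RW)$.

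Let $R^n=2^{-n}\lceil2^nR\rceil$. Since $R^n$ is rational, $F_\delta(\theta_{R^n}W)$ is the value
attached to the first excursion of $Y^\beta_{R^n,\cdot}(0)$ that reaches $\delta$. By
\eqref{coal}, the first common zero of this process and $Y$ tends to $R$ in probability. So the
two excursions are the same with probability tending to $1$. On the other hand,
$\theta_{R^n}W\to\theta_RW$ locally uniformly, and all these paths have the Wiener law.
Approximating $F_\delta$ in $L^1$ by continuous functions, we see that
$F_\delta(\theta_{R^n}W)\to F_\delta(\theta_RW)$ in probability. This proves the claim.

\textbf{Second step.} Fix $0<\delta<\varepsilon$. Set $R_0=0$ and, for $k\geq1$,
$$S_k=\inf\{t>R_{k-1}:Y_t=\delta\},\qquad R_k=\inf\{t>S_k:Y_t=0\}.$$
Let $w_k$ and $w'_k$ be the paths of increments of $W$ on $[R_{k-1},S_k]$ and on $[S_k,R_k]$. All
these paths are independent, and the $w_k$ have the same law. By the first step, the value
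attached to the excursion containing $S_k$ is $F_\delta(w_k)$. Let $J$ be the first $k$ such that
$\max w'_k\ge\varepsilon-\delta$. Then
$$F_\varepsilon(\theta_0W)=F_\delta(w_J).$$
Since $J$ is a function of the $w'_k$, the path $w_J$ has the law of $w_1$. It is also independent
of the path $W^\delta$ obtained by concatenating, in order, all the other pieces. Hence
$F_\varepsilon(\theta_0W)$ has the same law as $F_\delta(\theta_0W)$, and is independent of
$W^\delta$.

Let $g$ be the starting time of the first excursion of $Y$ that reaches $\varepsilon$. Zeros of
$Y$ accumulate at $g$ from the left. So do positive excursions, because $Y$ takes positive values
immediately after its first zero following any rational time. As $\delta\downarrow0$, we
therefore have $R_{J-1}\uparrow g$ and $S_J\downarrow g$, so that $W^\delta\to\theta_0W$ locally
uniformly. Thus $F_\varepsilon(\theta_0W)$ is independent of $\theta_0W$, and is a.s.\ equal to a
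constant $c$. By the equality in law above, $c$ does not depend on $\varepsilon$.

Every positive excursion of $Y$ contains one of the $S_k$ for some rational $\delta$, and so has
value $c$. By stationarity, the same holds for $Y^\beta_{q,\cdot}(0)$ for every rational $q$.
\end{proof}

\begin{prop}\label{marking}
There is $m\in\mathcal M$ such that $U$ is an $m$-marking of $W$.
\end{prop}

\begin{proof}
Let $(\beta,\pm)\in I$ and let $\phi:\Delta^\pm_\beta\to[0,1]$ be continuous. For rational $s<t$,
set
$$Z_{s,t}=E\Big[\phi\big(U_{g^\beta_{s,t}}\big)1_{\{g^\beta_{s,t}\in\Gamma^\pm_\beta\}}\,\Big|\,W\Big].$$
By \eqref{ci} and shift invariance, $Z_{s,t}$ is of the form $\Phi_{t-s}(\theta_sW)$. The event
$\{g^\beta_{s,t}=g^\beta_{s',t'}\}$ is $W$-measurable, so $Z_{s,t}=Z_{s',t'}$ on it. Lemma
\ref{zeroone} applies. Let $\phi$ range over a countable dense family. We find that, on
$\{g^\beta_{s,t}\in\Gamma^\pm_\beta\}$, the conditional law of $U_{g^\beta_{s,t}}$ given $W$ is a
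deterministic measure $m^\pm_\beta$, which does not depend on $(s,t)$.

For $v\in V_\beta$ and small $t>0$, the event $A_{0,t}(v)\cap\{\pm Y_{0,t}(v)>0\}$ has positive
probability. On this event, Lemma \ref{wiener} (ii) and \eqref{vertex} give
$E[U^v_{g_{0,t}(v)}|W]=p_v^\pm$. This is \eqref{mean}.

It remains to prove conditional independence. Consider finitely many times
$g_j=g^{\beta_j}_{q_j,q'_j}$. By Proposition \ref{disjoint}, two of them can be equal only if
they have the same $\beta_j$ and the same sign, and then they carry the same mark. So it suffices
to work on the event that they are all distinct. By Lemma \ref{local}, this event is covered by
countably many $W$-measurable events, on each of which $g_j=g^{\beta_j}_{s_j,t_j}$ for fixed
disjoint rational intervals $[s_j,t_j]$. The mark at $g^{\beta_j}_{s_j,t_j}$ is
$\F_{s_j,t_j}$-measurable. By \eqref{ci}, these marks are independent given $W$.
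\end{proof}

\subsection{Proof of Theorem \ref{main} (2).}

Let $m$ be given by Proposition \ref{marking}, and construct $K^m$ from $(W,U)$ as in Section
\ref{construction}. Since $\mathcal H_{s,t}\subset\F_{s,t}$, both $K$ and $K^m$ satisfy the
assumptions of Lemma \ref{approx} with the same $\sigma$-fields. Both satisfy \eqref{edge} and
\eqref{vertex} with the same marks. Their truncated kernels $\kappa_{s,t}(x)$ therefore agree
a.s.\ for each $x$. By independence, so do the products $\kappa^n_{s,t}(x)$. Lemma \ref{approx}
gives $K_{s,t}(x)=K^m_{s,t}(x)$ a.s.

The law of $K^m$ depends only on $m$, by construction. Conversely, it determines the law of
$(K^m,W)$, by Lemma \ref{wiener} (i). Let $(\beta,\pm)\in I$ and let $V'$ be a finite subset of
$V_\beta$. For small $t$, the event
$$\{\pm Y^\beta_{0,t}(0)>0\}\cap\bigcap_{v\in V'}A_{0,t}(v)$$
has positive probability. By \eqref{vertex}, the conditional law of $(\mu_{0,t}(v))_{v\in V'}$
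given this event is the marginal of $m^\pm_\beta$ on $V'$. So the law of $K^m$ determines $m$.
\qed

\section{Proofs of Corollaries \ref{unique} and \ref{indep}}\label{corollaries}

We use two elementary facts. A random element of $\mathcal P(H_v^\pm)$ with mean $p_v^\pm$ is
forced to be constant if and only if $p^\pm_v$ is a Dirac mass, that is, if and only if $v$ does
not branch on the side $\pm$. Also, a family of laws on finite sets has a unique coupling if and
only if at most one of them is not a Dirac mass.

\begin{proof}[Proof of Corollary \ref{unique}]
\textbf{(1)} By Lemma \ref{wiener} (ii), any Wiener solution is a modification of $K^W$. By the
first fact, $\mathcal M$ has a single element exactly when no vertex with $\beta_v\ne0$ branches.

\textbf{(2)} Suppose that $K^m$ is a flow of mappings. By \eqref{vertex}, $p_v^\pm$ is a Dirac
mass whenever $\beta_v=0$, and each $m^\pm_\beta$ is carried by families of Dirac masses.
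Conversely, under these two conditions all the draws of Section \ref{particle} are determined by
$(W,U)$, so $K^m$ is a flow of mappings. A measure $m^\pm_\beta$ carried by families of Dirac
masses is the same thing as a law on $\prod_{v\in V_\beta}H_v^\pm$, and \eqref{mean} says that its
marginals are the $p_v^\pm$. Such laws always exist, and the second fact gives the criterion for
uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
By Theorem \ref{main} and Lemma \ref{local}, $\mathcal K^v$ is generated by $W$ if $\beta_v=0$.
Otherwise it is generated by $W$ and the variables $U^v_g$,
$g\in\Gamma^+_{\beta_v}\cup\Gamma^-_{\beta_v}$. Marks at different times are independent given
$W$. So $\mathcal K^v$ and $\mathcal K^{v'}$ are independent given $W$ if $\beta_v\neq\beta_{v'}$,
by Proposition \ref{disjoint}, and also if $\beta_v=\beta_{v'}=0$.

Suppose now that $\beta_v=\beta_{v'}=\beta\ne0$. Then $\mathcal K^v$ and $\mathcal K^{v'}$ are
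independent given $W$ if and only if the coordinates $a^v$ and $a^{v'}$ are independent under
$m^\pm_\beta$, for each sign with $(\beta,\pm)\in I$. For a given sign, this is automatic if one of
the two vertices does not branch on that side. If both do, let $(h,h')$ be a coupling of
$p^\pm_v$ and $p^\pm_{v'}$ other than the product coupling. Choose $m^\pm_\beta$ so that
$(a^v,a^{v'})$ has the law of $(\delta_h,\delta_{h'})$ and the other coordinates are constant.
For the corresponding flow, $\mathcal K^v$ and $\mathcal K^{v'}$ are not independent given $W$.
\end{proof}

\end{document}
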